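\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DT}{{\det}_2}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Evans Functions and Fredholm Determinants]{Evans Functions and
Fredholm Determinants: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

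\begin{abstract}
Gesztesy, Latushkin, and Makarov proved that the Evans function of a
first-order system on the real line, formed from generalized matrix-valued
Jost solutions, equals the $2$-modified Fredholm determinant of the
associated Birman--Schwinger operator times an explicit nonzero factor. We
give a short, self-contained proof of this theorem in its full generality.
The idea is to cut off the Jost solutions rather than the perturbation. This
produces compactly supported perturbations that converge to the given one in
$L^1$ and all have the same Evans determinant, so that no limit of solutions
has to be taken.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is a pair of linear systems of $d$ differential equations, the
\emph{unperturbed} equation
\begin{equation}\label{unp}
y'(x)=A(x)y(x),\quad x\in\bbR,
\end{equation}
and the \emph{perturbed} equation
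\begin{equation}\label{per}
y'(x)=(A(x)+R(x))y(x),\quad x\in\bbR.
\end{equation}
Here $A$ is locally integrable, $R$ is integrable, and \eqref{unp} has a
fundamental matrix $\Phi$ and an exponential dichotomy with projection $Q$.
Two determinants detect the bounded solutions of \eqref{per}. One is the
$2$-modified Fredholm determinant of a Birman--Schwinger operator $K$ on
$L^2(\bbR)^d$. The other is the Evans determinant $D=\det(Y_+(0)+Y_-(0))$,
where $Y_\pm$ are sums of generalized matrix-valued Jost solutions of
\eqref{per}. The principal theorem of Gesztesy, Latushkin, and Makarov
\cite[Theorem 7.8]{GLM} states that
\begin{equation}\label{main}
\DT(I+K)=e^{\Theta}\det(Y_+(0)+Y_-(0)),
\end{equation}
with an explicit number $\Theta$.

We prove this theorem in three steps:

$\bullet$ First, the definition of the Jost solutions directly implies that
$Y_+=(I_d+o(1))\Phi Q$ at $+\infty$ and $Y_-=(I_d+o(1))\Phi(I_d-Q)$ at
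$-\infty$ (Lemma \ref{lasym}). Nothing else about them is used.

$\bullet$ Second, for compactly supported $R$ the operator $K$ is a Volterra
operator plus an operator of finite rank, and \eqref{main} is a short
computation (Lemma \ref{lcomp}).

$\bullet$ Third, we interpolate linearly between $Y_+$ and $\Phi Q$ on
$[n,n+1]$, and likewise on the negative half-line. By the first step, the
resulting functions solve \eqref{per} \emph{exactly} for a compactly
supported perturbation $R_n$, and $R_n\to R$ in $L^1$. Their values at $0$ do
not depend on $n$. Hence \eqref{main} follows from the second step and the
continuity of $\DT$ (Theorem \ref{tcut}).

The Evans function is a standard tool in the stability theory of travelling
waves; see \cite{AGJ} and the survey \cite{Sa}. Identities such as
\eqref{main} go back to Jost and Pais \cite{JP}, who treated the half-line
Schr\"odinger operator. Since \cite{GLM}, other arguments have been given in
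more special settings. \"Ostensson and Yafaev \cite{OY} treat scalar
operators of arbitrary order by means of a trace formula for the resolvents.
Karambal and Malham \cite{KM} give a direct proof when $K$ is of trace class,
$\tr R=0$, and $A$ is constant or constant in each far field. Applications of
\eqref{main} can be found in \cite{GLZ} and, recently, in \cite{GZL}. We know
of no earlier proof at the generality of \cite{GLM} other than the original
one.

That proof replaces $R$ by its restriction to $[-n,n]$. The difficulty is
that the Jost solutions of the truncated equations need not converge
\cite[Remark 4.4]{GLM}. It therefore constructs a second family of solutions,
shows that they depend continuously on $R$, and compares the two families by
a block-triangularity argument \cite[Theorem 7.3, Remark 7.4, Lemma
7.6]{GLM}. The comparison rests in turn on the persistence of exponential
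splittings and of Bohl exponents under integrable perturbations \cite[Lemmas
2.13, 2.14]{GLM}. The third step above replaces all of this. In particular,
the fact that $D$ does not depend on the choice of Jost solutions is now a
consequence of \eqref{main}, not an ingredient of its proof.

Several ideas are borrowed. The definitions, and the plan of approximating by
compactly supported perturbations, come from \cite{GLM}. The second step is
the known reduction for semi-separable kernels due to Gohberg and Kaashoek
\cite{GKa} (see also \cite[Ch.\ XIII]{GGK} and Gesztesy and Makarov
\cite{GM}); we prove the case we need in full. The contraction arguments are
of the type used for Levinson's theorem and for dichotomies \cite{Co,Ea}.
Bending a solution and absorbing the error into the coefficients is an old
device in dynamics, for instance in Millionshchikov's method of rotations
\cite{Mi}. What we believe to be new is its use to keep the Evans determinant
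fixed, together with the observation in the first step that makes this
possible.

Section \ref{s2} fixes the hypotheses and lists the standard facts about
$\DT$ that we use. Section \ref{s3} treats the Jost solutions, including a
short proof of their existence. Section \ref{s4} proves \eqref{main}. The
last two sections recover the companion results of \cite{GLM}: Section
\ref{s5} treats constant $A$ and polynomially decaying $R$, and Section
\ref{s6} identifies $D$ with the Evans function. No result of \cite{GLM} is
used in any proof.

\smallskip
{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm on $\bbC^d$ and
for operator norms, $I_d$ for the identity matrix, and
$\bbR_\pm=\{x\in\bbR\,|\,\pm x\ge0\}$. Solutions of differential equations
are locally absolutely continuous, and a solution given on a half-line is
tacitly continued to a solution on $\bbR$. The letter $C$ denotes constants
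that may change from line to line.

\section{Preliminaries}\label{s2}

Throughout, $A\in L^1_{\loc}(\bbR)^{d\times d}$, $R\in L^1(\bbR)^{d\times
d}$, and $\Phi'=A\Phi$, $\Phi(0)=I_d$. For a projection $P$ in $\bbC^d$ put
\begin{equation}\label{green}
G_P(x,x')=\begin{cases}
\Phi(x)P\Phi(x')^{-1}, & x\ge x',\\
-\Phi(x)(I_d-P)\Phi(x')^{-1}, & x<x'.
\end{cases}
\end{equation}

\begin{hypothesis}\label{hbd}
The projection $Q$ is a bounded dichotomy for \eqref{unp}, that is,
$\|G_Q(x,x')\|\le M$ for some $M$ and all $x,x'\in\bbR$.
\end{hypothesis}

The dichotomy is \emph{exponential} if $\|G_Q(x,x')\|\le
Ce^{-\alpha|x-x'|}$ for some $\alpha>0$. We abbreviate $Q_+=Q$ and
$Q_-=I_d-Q$.

Let $R=U|R|$ be the pointwise polar decomposition, and set
$R_\ell=U|R|^{1/2}$ and $R_r=|R|^{1/2}$. Then $R=R_\ell R_r$, and both
factors have norm at most $\|R(x)\|^{1/2}$ at $x$. The Birman--Schwinger
operator $K$ on $L^2(\bbR)^d$ is the integral operator with kernel
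\begin{equation}\label{K}
K(x,x')=-R_r(x)G_Q(x,x')R_\ell(x').
\end{equation}
Under Hypothesis \ref{hbd}, a kernel $f(x)G_Q(x,x')g(x')$ defines an
operator of Hilbert--Schmidt norm at most $\sqrt d\,M\|f\|_{L^2}\|g\|_{L^2}$.
Thus $K$ is Hilbert--Schmidt, and it depends continuously on the pair
$(R_r,R_\ell)\in L^2\times L^2$. The number $\Theta$ in \eqref{main} is
\begin{equation}\label{theta}
\begin{split}
\Theta&=\int_0^\infty dx\,\tr(\Phi Q_+\Phi^{-1}R)
-\int_{-\infty}^0 dx\,\tr(\Phi Q_-\Phi^{-1}R)\\
&=\int_\bbR dx\,\tr(\Phi Q\Phi^{-1}R)-\int_{-\infty}^0 dx\,\tr R .
\end{split}
\end{equation}
Since $\|\Phi Q\Phi^{-1}\|\le M$, it depends continuously on $R\in L^1$.

For a Hilbert--Schmidt operator $T$ on a Hilbert space $\cH$, one has
$\DT(I+T)=\prod(1+\lambda)e^{-\lambda}$, the product being taken over the
nonzero eigenvalues of $T$ with their algebraic multiplicities. This
determinant is continuous in the Hilbert--Schmidt norm, and
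\begin{equation}\label{prod}
\DT\big((I+S)(I+T)\big)=\DT(I+S)\,\DT(I+T)\,e^{-\tr(ST)}
\end{equation}
for Hilbert--Schmidt operators $S$ and $T$; see \cite[Sect.\ IV.2]{GKr} and
\cite[Ch.\ 9]{Si}. If $\cB\colon\cH\to\bbC^d$ and $\cC\colon\bbC^d\to\cH$ are
bounded, then $\cC\cB$ and $\cB\cC$ have the same nonzero eigenvalues with
the same multiplicities, so that
\begin{equation}\label{frank}
\DT(I-\cC\cB)=\det(I_d-\cB\cC)\,e^{\tr(\cB\cC)}.
\end{equation}

To state the theorem of \cite{GLM} we need the Bohl exponents of a projection
$P\ne0$. Consider the inequality
\begin{equation}\label{bohl}
\|\Phi(x)P\Phi(x')^{-1}\|\le Ce^{\nu(x-x')}.
\end{equation}
The upper exponent $\varkappa(P)$ is the infimum of those $\nu$ for which
\eqref{bohl} holds, with some $C$, for all $x\ge x'$. The lower exponent
$\varkappa'(P)$ is the supremum of those $\nu$ for which it holds for all
$x\le x'$. Restricting $x$ and $x'$ to $\bbR_\pm$ defines $\varkappa_\pm(P)$
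and $\varkappa'_\pm(P)$. We also need the Lyapunov exponents
\begin{equation}
\lambda_+(P)=\limsup_{x\to\infty}\frac{\log\|\Phi(x)P\|}{x},\quad
\lambda'_-(P)=\liminf_{x\to-\infty}\frac{\log\|\Phi(x)P\|}{x}.
\end{equation}
The definitions and the bound $1\le\|P\Phi(x)^{-1}\|\,\|\Phi(x)P\|$ give
\begin{equation}\label{chain}
\varkappa'(P)\le\varkappa'_+(P)\le\lambda_+(P)\le\varkappa_+(P)
\le\varkappa(P).
\end{equation}

\begin{hypothesis}\label{hsplit}
There are nonzero projections $Q_1,\dots,Q_{d'}$ with sum $I_d$ and with
$Q_jQ_k=0$ for $j\ne k$. Their Bohl exponents are finite and satisfy
$\varkappa(Q_j)<\varkappa'(Q_{j+1})$ for $1\le j<d'$. For some $k_0<d'$ one
has $\varkappa(Q_{k_0})<0<\varkappa'(Q_{k_0+1})$, and $Q=Q_1+\dots+Q_{k_0}$.
\end{hypothesis}

This holds under \cite[Hypothesis 7.1]{GLM}. It implies that $Q$ is an
exponential dichotomy, and hence implies Hypothesis \ref{hbd}.

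\begin{remark}\label{refl}
The reflection $x\mapsto-x$ replaces $A(x)$, $R(x)$, $\Phi(x)$ by $-A(-x)$,
$-R(-x)$, $\Phi(-x)$. It interchanges $Q_+$ and $Q_-$ and reverses the order
of the $Q_j$. The exponents $\varkappa'_+$ and $\lambda_+$ of the reflected
equation are the exponents $-\varkappa_-$ and $-\lambda'_-$ of the original
one. Statements about a single half-line therefore need to be proved only for
$\bbR_+$. \hfill$\Diamond$
\end{remark}

\section{Generalized Matrix-Valued Jost Solutions}\label{s3}

\begin{definition}[{\cite[Definition 7.2]{GLM}}]\label{djost}
Assume Hypothesis \ref{hsplit}. A \emph{system of generalized matrix-valued
Jost solutions} consists of $d\times d$ matrix solutions $Y_+^{(j)}$, $j\le
k_0$, and $Y_-^{(j)}$, $j>k_0$, of \eqref{per} such that
$Y_\pm^{(j)}(0)=Y_\pm^{(j)}(0)Q_j$ and
\begin{align}
\limsup_{x\to\infty}\frac{\log\|Y_+^{(j)}(x)-\Phi(x)Q_j\|}{x}
&<\varkappa'_+(Q_j),\quad j\le k_0,\label{j+}\\
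\liminf_{x\to-\infty}\frac{\log\|Y_-^{(j)}(x)-\Phi(x)Q_j\|}{x}
&>\varkappa_-(Q_j),\quad j>k_0.\label{j-}
\end{align}
For such a system we put
\begin{equation}\label{sums}
Y_+=\sum_{j\le k_0}Y_+^{(j)},\quad Y_-=\sum_{j>k_0}Y_-^{(j)},\quad
D=\det(Y_+(0)+Y_-(0)),
\end{equation}
and call $D$ the \emph{Evans determinant}.
\end{definition}

These solutions are in general not unique. The next lemma isolates the one
property of them that matters.

\begin{lemma}\label{lasym}
Assume Hypothesis \ref{hsplit}. For every system of generalized matrix-valued
Jost solutions, the sums \eqref{sums} satisfy
\begin{equation}\label{asym}
Y_\pm=Y_\pm Q_\pm,\qquad
\Delta_\pm(x):=\big(Y_\pm(x)-\Phi(x)Q_\pm\big)\Phi(x)^{-1}
\underset{x\to\pm\infty}{\longrightarrow}0.
\end{equation}
\end{lemma}
\begin{proof}
By uniqueness for the initial value problem, $Y_+^{(j)}=Y_+^{(j)}Q_j$ on
$\bbR$. Hence $Y_+=Y_+Q$ and
\[
\Delta_+(x)=\sum_{j\le k_0}\big(Y_+^{(j)}(x)-\Phi(x)Q_j\big)\cdot
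Q_j\Phi(x)^{-1}.
\]
Fix $j$. By \eqref{j+}, the first factor is $O(e^{\mu x})$ for some
$\mu<\varkappa'_+(Q_j)$. Choose $\nu$ with $\mu<\nu<\varkappa'_+(Q_j)$. By
\eqref{bohl}, applied to the points $0\le x$, the second factor is
$O(e^{-\nu x})$. So the product tends to zero.
\end{proof}

The existence theorem of \cite{GLM} is not needed for the proof of
\eqref{main}, but it is what gives that formula content, so we include a
proof.

\begin{theorem}\label{texist}
Assume Hypothesis \ref{hsplit}, and let $\int_\bbR dx\,e^{\beta|x|}\|R(x)\|
<\infty$ for some
\begin{equation}\label{beta}
\beta>\max\Big\{\max_{j\le k_0}\big(\lambda_+(Q_j)-\varkappa'_+(Q_j)\big),\
\max_{j>k_0}\big(\varkappa_-(Q_j)-\lambda'_-(Q_j)\big)\Big\}.
\end{equation}
Then a system of generalized matrix-valued Jost solutions exists.
\end{theorem}
\begin{proof}
Fix $j\le k_0$ and let $P=\sum_{k<j}Q_k$. For $\tau\ge0$ consider the
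equation
\begin{equation}\label{inteq}
Y=\Phi Q_j+FY,\qquad
(FY)(x)=\int_\tau^\infty dx'\,G_P(x,x')R(x')Y(x'),\quad x\ge\tau.
\end{equation}
Differentiation shows that its solutions solve \eqref{per}. Choose
$\mu<\varkappa'_+(Q_j)$ so close to $\varkappa'_+(Q_j)$ that
$\mu+\beta>\lambda_+(Q_j)$ and $\mu>\varkappa_+(Q_k)$ for $k<j$. By
\eqref{chain}, also $\mu<\varkappa'_+(Q_k)$ for all $k\ge j$. Thus
\[
\|G_P(x,x')\|\le Ce^{\mu(x-x')},\quad
\|\Phi(x)Q_j\|\le Ce^{(\mu+\beta)x},\quad x,x'\ge0.
\]
Let $\cX_\mu$ be the Banach space of continuous matrix functions $Z$ on
$[\tau,\infty)$ with finite norm $\sup_{x\ge\tau}e^{-\mu x}\|Z(x)\|$. The two
bounds show that $F(\Phi Q_j)\in\cX_\mu$ and that $F$ has norm at most
$C\int_\tau^\infty dx\,\|R\|$ on $\cX_\mu$. So for large $\tau$ the equation
$Z=F(\Phi Q_j)+FZ$ has exactly one solution $Z\in\cX_\mu$. Since $ZQ_j$ is
also a solution, $Z=ZQ_j$. Then $Y_+^{(j)}=\Phi Q_j+Z$ solves \eqref{inteq},
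equals $Y_+^{(j)}Q_j$, and satisfies \eqref{j+}.
\end{proof}

\section{The Perturbation Determinant}\label{s4}

We begin with compactly supported perturbations (cf.\ \cite{GKa,GM}).

\begin{lemma}\label{lcomp}
Assume Hypothesis \ref{hbd}, and suppose that $R$ vanishes outside $[-a,a]$.
Let $Y_\pm$ be the solutions of \eqref{per} with $Y_\pm(x)=\Phi(x)Q_\pm$ for
$\pm x\ge a$. Then \eqref{main} holds.
\end{lemma}
\begin{proof}
Integrating $(\Phi^{-1}Y_+)'=\Phi^{-1}RY_+$ gives
\begin{equation}\label{volt}
\int_x^\infty dx'\,\Phi(x')^{-1}R(x')Y_+(x')=Q-\Phi(x)^{-1}Y_+(x),
\quad x\in\bbR.
\end{equation}
Let $V$ be the integral operator whose kernel is
$R_r(x)\Phi(x)\Phi(x')^{-1}R_\ell(x')$ for $x<x'$ and zero otherwise. Since
$R$ has compact support, this kernel is bounded by $p(x)p(x')$, where
$p=C\|R\|^{1/2}\in L^2(\bbR)$. Thus $V$ is Hilbert--Schmidt, and iterating
the kernel gives $\|V^k\|\le\|p\|_{L^2}^{2k}/(k-1)!$. So $V$ has no nonzero
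eigenvalues, and $\DT(I+V)=1$.

Define $\cB\colon L^2(\bbR)^d\to\bbC^d$ and
$\cC\colon\bbC^d\to L^2(\bbR)^d$ by
\[
\cB u=\int_\bbR dx\,\Phi(x)^{-1}R_\ell(x)u(x),\qquad \cC v=R_rY_+v.
\]
By \eqref{volt}, $(I+V)\cC v=R_r\Phi Qv$. By \eqref{K}, the kernel of $V-K$
is $R_r(x)\Phi(x)Q\Phi(x')^{-1}R_\ell(x')$ on both sides of the diagonal.
Hence $V-K=(I+V)\cC\cB$, that is,
\[
I+K=(I+V)(I-\cC\cB).
\]
Now \eqref{prod} and \eqref{frank} yield
\begin{equation}\label{red}
\begin{split}
\DT(I+K)&=\det(I_d-\cB\cC)\exp\big(\tr(\cB(I+V)\cC)\big)\\
&=\det(I_d-\cB\cC)\exp\bigg(\int_\bbR dx\,\tr(\Phi Q\Phi^{-1}R)\bigg).
\end{split}
\end{equation}
Put $W=\Phi^{-1}(Y_++Y_-)$. By \eqref{volt} at $x=-a$,
\[
I_d-\cB\cC=I_d-Q+\Phi(-a)^{-1}Y_+(-a)=W(-a).
\]
Since $W'=(\Phi^{-1}R\Phi)W$, Liouville's formula gives
\[
\det W(-a)=\det(Y_+(0)+Y_-(0))\exp\bigg(-\int_{-\infty}^0dx\,\tr R\bigg).
\]
Inserting this in \eqref{red} and comparing with \eqref{theta} proves
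\eqref{main}.
\end{proof}

The following theorem is the heart of the paper.

\begin{theorem}\label{tcut}
Assume Hypothesis \ref{hbd}. If $Y_\pm$ are $d\times d$ matrix solutions of
\eqref{per} that satisfy \eqref{asym}, then \eqref{main} holds.
\end{theorem}
\begin{proof}
Write $\Delta(x)=\Delta_\pm(x)$ for $\pm x>0$. Since $Y_\pm=Y_\pm Q_\pm$, we
have $Y_\pm-\Phi Q_\pm=\Delta_\pm\Phi Q_\pm$. By \eqref{asym},
$\delta_n=\sup_{|x|\ge n}\|\Delta(x)\|$ tends to zero; take $n$ so large that
$\delta_n\le1/2$. Let $\theta_n$ be the continuous function that equals $1$
for $|x|\le n$, equals $0$ for $|x|\ge n+1$, and is linear on the two
remaining intervals. On $\bbR_\pm$ define
\begin{equation}\label{cut}
Y_{\pm,n}=\Phi Q_\pm+\theta_n(Y_\pm-\Phi Q_\pm)
=(I_d+\theta_n\Delta_\pm)\Phi Q_\pm .
\end{equation}
Then
\[
Y_{\pm,n}'-AY_{\pm,n}=\theta_nRY_\pm+\theta_n'(Y_\pm-\Phi Q_\pm)
=\big[\theta_nR(I_d+\Delta_\pm)+\theta_n'\Delta_\pm\big]\Phi Q_\pm .
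\]
Consequently $Y_{\pm,n}'=(A+R_n)Y_{\pm,n}$ on $\bbR_\pm$, where
\begin{equation}\label{Rn}
R_n=\begin{cases}
R, & |x|\le n,\\
\big[\theta_nR(I_d+\Delta)+\theta_n'\Delta\big](I_d+\theta_n\Delta)^{-1},
& n<|x|<n+1,\\
0, & |x|\ge n+1.
\end{cases}
\end{equation}
For $n<|x|<n+1$ the inverse exists and has norm at most $2$, so
$\|R_n(x)\|\le3\|R(x)\|+2\delta_n$ there. Hence
\begin{equation}\label{tail}
\int_{|x|>n}dx\,\|R_n(x)\|\le3\int_{|x|>n}dx\,\|R(x)\|+4\delta_n
\underset{n\to\infty}{\longrightarrow}0.
\end{equation}

Let $K_n$ and $\Theta_n$ be given by \eqref{K} and \eqref{theta} with $R_n$
in place of $R$. By \eqref{cut}, $Y_{\pm,n}(x)=\Phi(x)Q_\pm$ for $\pm x\ge
n+1$, while $Y_{\pm,n}(0)=Y_\pm(0)$. Lemma \ref{lcomp} therefore gives
\begin{equation}\label{exact}
\DT(I+K_n)=e^{\Theta_n}\det(Y_+(0)+Y_-(0)).
\end{equation}
Since $R_n=R$ on $[-n,n]$, \eqref{tail} shows that $R_n\to R$ in $L^1$ and
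that $(R_n)_r\to R_r$ and $(R_n)_\ell\to R_\ell$ in $L^2$. Thus
$\Theta_n\to\Theta$, and $K_n\to K$ in the Hilbert--Schmidt norm. Letting
$n\to\infty$ in \eqref{exact} proves \eqref{main}.
\end{proof}

We arrive at the principal result of \cite{GLM}.

\begin{theorem}[{\cite[Theorem 7.8]{GLM}}]\label{tmain}
Assume Hypothesis \ref{hsplit}, and let $\int_\bbR
dx\,e^{\beta|x|}\|R(x)\|<\infty$ for some $\beta$ satisfying \eqref{beta}.
Then systems of generalized matrix-valued Jost solutions exist, and for every
such system
\begin{equation}\label{final}
\DT(I+K)=e^{\Theta}\det\bigg(\sum_{j\le k_0}Y_+^{(j)}(0)
+\sum_{j>k_0}Y_-^{(j)}(0)\bigg)=e^\Theta D.
\end{equation}
In particular, $D$ is the same for all systems.
\end{theorem}
\begin{proof}
Existence is Theorem \ref{texist}. Formula \eqref{final} follows from Lemma
\ref{lasym} and Theorem \ref{tcut}.
\end{proof}

\begin{remark}\label{rweight}
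The weight $e^{\beta|x|}$ was used only for existence. Under Hypothesis
\ref{hsplit}, formula \eqref{final} holds for every $R\in L^1(\bbR)^{d\times
d}$ that admits a system of generalized matrix-valued Jost solutions.
\hfill$\Diamond$
\end{remark}

\section{Autonomous Perturbed Equations}\label{s5}

For constant $A$, the exponential weight can be replaced by a polynomial one
\cite[Theorem 8.3]{GLM}. This case also follows from Theorem \ref{tcut}.

\begin{hypothesis}\label{haut}
The matrix $A$ is constant, and the real parts of its eigenvalues are
$\varkappa_1<\dots<\varkappa_{k_0}<0<\varkappa_{k_0+1}<\dots<\varkappa_{d'}$.
The spectral projection belonging to the real part $\varkappa_j$ is $Q_j$,
and $Q=Q_1+\dots+Q_{k_0}$. The largest Jordan block of $A$ on $\ran(Q_j)$ has
size $m_j+1$, and $\int_\bbR dx\,(1+|x|)^{2m}\|R(x)\|<\infty$, where
$m=\max_jm_j$.
\end{hypothesis}

Then $Q$ is an exponential dichotomy, and
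\begin{equation}\label{jordan}
\|e^{xA}Q_j\|\le C(1+|x|)^{m_j}e^{\varkappa_jx},\quad x\in\bbR.
\end{equation}
In this setting the Jost solutions are defined by integral equations
\cite[Definition 8.2]{GLM}. For $j\le k_0$, the function $Y_+^{(j)}$ is a
solution of \eqref{inteq}, with $P=\sum_{k<j}Q_k$, such that
\begin{equation}\label{growth}
\|Y_+^{(j)}(x)\|\le C(1+x)^{m_j}e^{\varkappa_jx},\quad x\ge\tau.
\end{equation}
The functions $Y_-^{(j)}$, $j>k_0$, are defined by reflection. As in
\cite{GLM}, $\tau$ is taken large.

\begin{theorem}\label{taut}
Assume Hypothesis \ref{haut}. For every sufficiently large $\tau$ the
solutions $Y_\pm^{(j)}$ just described exist and are unique. Their sums
\eqref{sums} satisfy \eqref{asym}, and \eqref{final} holds.
\end{theorem}
\begin{proof}
Fix $j\le k_0$ and put $\mu=\varkappa_j$. By \eqref{jordan}, there is an
$\alpha>0$ such that
\[
\|G_P(x,x')\|\le Ce^{\mu(x-x')}g(x,x'),\quad
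g(x,x')=\begin{cases}(1+x')^m,&0\le x<x',\\
e^{-\alpha(x-x')},&0\le x'\le x.\end{cases}
\]
Since $g(x,x')\le(1+x')^m$, the operator $F$ maps every function obeying
\eqref{growth} into $\cX_\mu$, and it is a contraction on $\cX_\mu$ for large
$\tau$. As in the proof of Theorem \ref{texist}, \eqref{inteq} then has
exactly one solution $Y$ obeying \eqref{growth}, and
$Y(x)=e^{xA}Q_j+Z(x)$ with $Z=ZQ_j\in\cX_\mu$. Thus, for $x,x'\ge\tau$,
\begin{align*}
\|Y(x')e^{-xA}\|&\le\|e^{(x'-x)A}Q_j\|+\|Z(x')\|\,\|Q_je^{-xA}\|\\
&\le Ce^{\mu(x'-x)}(1+\max\{x,x'\})^m.
\end{align*}
Multiplying $Z=FY$ on the right by $e^{-xA}$, we obtain
\[
\|Z(x)e^{-xA}\|\le C\int_\tau^\infty dx'\,
g(x,x')(1+\max\{x,x'\})^m\|R(x')\|.
\]
For fixed $x'$, the integrand tends to zero as $x\to\infty$. It is at most
$C(1+x')^{2m}\|R(x')\|$, because $1+x\le(1+x')(1+x-x')$ for $x\ge x'$. By
dominated convergence, $Z(x)e^{-xA}\to0$. Summing over $j$ gives
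\eqref{asym}, and Theorem \ref{tcut} applies.
\end{proof}

\section{The Evans Function}\label{s6}

Let $N_\pm\subseteq\bbC^d$ be the space of initial values $y(0)$ of those
vector solutions of \eqref{per} that are bounded on $\bbR_\pm$. The
\emph{Evans function} $E$ is the determinant of a matrix whose columns are a
basis of $N_+$ and a basis of $N_-$ \cite{Sa}; it depends on the choice of
these bases. The Jost solutions single out a choice for which $E=D$, as in
\cite[Theorem 9.4]{GLM}.

\begin{theorem}\label{tevans}
Let $Q$ be an exponential dichotomy for \eqref{unp}, and let $Y_\pm$ be
matrix solutions of \eqref{per} satisfying \eqref{asym}, for instance those
of Theorem \ref{tmain} or Theorem \ref{taut}. Then $Y_\pm(0)$ maps
$\ran(Q_\pm)$ bijectively onto $N_\pm$.

Moreover, let $v_1,\dots,v_d$ be a basis of $\bbC^d$ with determinant one,
each of whose vectors lies in $\ran(Q_+)$ or in $\ran(Q_-)$. Let $E$ be the
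Evans function whose $k$th column is $Y_\pm(0)v_k$ when $v_k\in\ran(Q_\pm)$.
Then
\begin{equation}
E=\det(Y_+(0)+Y_-(0))=e^{-\Theta}\DT(I+K).
\end{equation}
\end{theorem}
\begin{proof}
Since $Y_+=(I_d+\Delta_+)\Phi Q$, the solution $Y_+$ is bounded on $\bbR_+$.
Also, $Y_+(x)$ is injective on $\ran(Q)$ for large $x$, and hence for $x=0$.
So the first assertion follows once we show that $\dim N_+\le\rank Q$.

Choose $\tau\ge0$ with $M\int_\tau^\infty dx\,\|R\|<1$. It suffices to show
that a solution $y$ of \eqref{per} that is bounded on $\bbR_+$ and satisfies
$Q\Phi(\tau)^{-1}y(\tau)=0$ must vanish. The function
\[
w(x)=y(x)-\int_\tau^\infty dx'\,G_Q(x,x')R(x')y(x'),\quad x\ge\tau,
\]
is a bounded solution of \eqref{unp}, say $w=\Phi v$. Setting $x=\tau$ shows
that $Qv=0$. Then $v=Q_-\Phi(x)^{-1}w(x)\to0$ as $x\to\infty$, because the
dichotomy is exponential. So $w=0$, and the choice of $\tau$ forces
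$\sup_{x\ge\tau}\|y(x)\|=0$.

Finally, the $k$th column of the matrix defining $E$ is
$(Y_+(0)+Y_-(0))v_k$, since $Y_\pm=Y_\pm Q_\pm$. Hence
$E=\det(Y_+(0)+Y_-(0))$, and Theorem \ref{tcut} completes the proof.
\end{proof}

If $Q$ is diagonal, one may take the standard basis. The columns of the
matrix defining $E$ are then the nonzero columns of $Y_+(0)$ and $Y_-(0)$,
which is the choice made in \cite{GLM}.

\begin{thebibliography}{99}

\bibitem{AGJ} J.\ Alexander, R.\ Gardner, and C.\ Jones, {\it A topological
invariant arising in the stability analysis of travelling waves}, J.\ reine
angew.\ Math.\ {\bf 410} (1990), 167--212.

\bibitem{Co} W.\ A.\ Coppel, {\it Dichotomies in Stability Theory}, Lecture
Notes in Math.\ {\bf 629}, Springer, Berlin, 1978.

\bibitem{Ea} M.\ S.\ P.\ Eastham, {\it The Asymptotic Solution of Linear
Differential Systems}, Clarendon Press, Oxford, 1989.

\bibitem{GZL} E.\ Gallo, J.\ Zweck, and Y.\ Latushkin, {\it Stability of
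Ginzburg--Landau pulses via Fredholm determinants of Birman--Schwinger
operators}, arXiv:2603.29040.

\bibitem{GLM} F.\ Gesztesy, Y.\ Latushkin, and K.\ A.\ Makarov, {\it Evans
functions, Jost functions, and Fredholm determinants}, Arch.\ Ration.\ Mech.\
Anal.\ {\bf 186} (2007), 361--421. Statement numbers refer to the preprint
arXiv:math/0511372.

\bibitem{GLZ} F.\ Gesztesy, Y.\ Latushkin, and K.\ Zumbrun, {\it Derivatives
of (modified) Fredholm determinants and stability of standing and traveling
waves}, J.\ Math.\ Pures Appl.\ {\bf 90} (2008), 160--200; arXiv:0802.1665.

\bibitem{GM} F.\ Gesztesy and K.\ A.\ Makarov, {\it (Modified) Fredholm
determinants for operators with matrix-valued semi-separable integral kernels
revisited}, Integral Equations Operator Theory {\bf 47} (2003), 457--497;
arXiv:math/0312267.

\bibitem{GGK} I.\ Gohberg, S.\ Goldberg, and N.\ Krupnik, {\it Traces and
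Determinants of Linear Operators}, Birkh\"auser, Basel, 2000.

\bibitem{GKa} I.\ Gohberg and M.\ A.\ Kaashoek, {\it Time varying linear
systems with boundary conditions and integral operators, I}, Integral
Equations Operator Theory {\bf 7} (1984), 325--391.

\bibitem{GKr} I.\ Gohberg and M.\ G.\ Krein, {\it Introduction to the Theory
of Linear Nonselfadjoint Operators}, Amer.\ Math.\ Soc., Providence, RI,
1969.

\bibitem{JP} R.\ Jost and A.\ Pais, {\it On the scattering of a particle by a
static potential}, Phys.\ Rev.\ {\bf 82} (1951), 840--851.

\bibitem{KM} I.\ Karambal and S.\ J.\ A.\ Malham, {\it Evans function and
Fredholm determinants}, Proc.\ R.\ Soc.\ A {\bf 471} (2015);
arXiv:1107.0213.

\bibitem{Mi} V.\ M.\ Millionshchikov, {\it A proof of the attainability of
the central exponents of linear systems}, Sibirsk.\ Mat.\ Zh.\ {\bf 10}
(1969), 99--104.

\bibitem{OY} J.\ \"Ostensson and D.\ R.\ Yafaev, {\it A trace formula for
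differential operators of arbitrary order}, arXiv:1104.5439.

\bibitem{Sa} B.\ Sandstede, {\it Stability of travelling waves}, in {\it
Handbook of Dynamical Systems}, Vol.\ 2, North-Holland, Amsterdam, 2002,
983--1055.

\bibitem{Si} B.\ Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
Amer.\ Math.\ Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
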